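\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Jt}{\widetilde{J}}
\newcommand{\Tt}{\widetilde{\Theta}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coh}{coh}

\title{The integral Hodge conjecture for dual abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

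\begin{document}

\begin{abstract}
We show that the integral Hodge conjecture is not a derived invariant in any codimension $c \ge 2$, nor for cycles of any positive dimension. In every even dimension $g \ge 6$ we give an abelian variety $A$ such that, for each $2 \le c \le g-1$, the conjecture in codimension $c$ holds for exactly one of $A$ and its dual. The examples are Prym varieties of ramified double covers. For a very general such cover of a curve of genus at least four, we decide the conjecture in every degree, both for the Prym variety and for its dual.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth complex projective variety $X$ satisfies the \emph{integral Hodge conjecture in codimension $c$} if the group
\begin{align}
 Z^{2c}(X) := \Hdg^{2c}(X,\bZ) \big/ \{\text{classes of algebraic cycles}\}
\end{align}
vanishes. This is always the case for $c = 0$, $1$ and $\dim X$, and it can fail in the other degrees \cite{AH}. It is natural to ask whether the answer depends only on the derived category $D^b \coh X$. A reason to hope so is Perry's integral Hodge conjecture for categories \cite{Per}. It is formulated in topological K-theory, is a derived invariant by construction, and is used in \cite{Per} to prove cases of the classical conjecture.

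The answer is yes in dimension at most three, as we recall in Section~\ref{sc:threefolds}. For a principally polarized abelian variety, Beckmann and de Gaay Fortman \cite{BdGF} show that the conjecture for one-cycles is equivalent to the algebraicity of the Chern character of the Poincar\'e bundle, that is, of the kernel of the Fourier--Mukai transform.

On the other hand, the derived category does not control all integral invariants of a variety. It does not determine the Brauer group \cite{Add}, and a full exceptional collection does not force the integral Chow motive to be of Lefschetz type \cite{LZZ}. Both phenomena come from torsion in cohomology. The varieties in this paper have torsion-free cohomology.

For integers $a, b \ge 0$, a \emph{cover of type $(a,b)$} is a double cover $\Ct \to C$ of a smooth projective curve of genus $b$, branched at $2a+2$ points. Its Prym variety $P$ has dimension $g = a+b$ and a polarization $\theta$ of type $(1^a, 2^b)$. The dual abelian variety $\Ph$ has a polarization $\thh$ of type $(1^b, 2^a)$. If the cover is very general, then the integral Hodge classes of each degree on $P$ and on $\Ph$ are the multiples of one \emph{minimal class}. This is due to Biswas and Paranjape \cite{BP}, and a proof is included in Section~\ref{sc:gluing}.

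Our first result, in Section~\ref{sc:cycles}, represents the minimal classes by explicit cycles in codimension at most $a+1$ on $P$, and in dimension at most $a$ on $\Ph$.

Our second result, in Section~\ref{sc:nonalg}, is that for $b \ge 4$ no other minimal class is algebraic outside the trivial degrees. It rests on the theorem of Engel, de Gaay Fortman and Schreieder \cite{EGFS} that the integral Hodge conjecture fails for a very general principally polarized abelian fourfold. Both $P$ and $\Ph$ specialize to a product of such a fourfold with elliptic curves. The two polarizations give different weights to the factors, so the failure on the fourfold shows up in different degrees on $P$ and on $\Ph$.

Together, these give a complete answer for both varieties:

\begin{theorem} \label{th:main}
Let $P$ be the Prym variety of a very general cover of type $(a,b)$, where $a \ge 1$ and $b \ge 4$. Then
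\begin{align}
 Z^{2c}(P) \ne 0 &\iff a+2 \le c \le a+b-1, \\
 Z^{2c}(\Ph) \ne 0 &\iff 2 \le c \le b-1.
\end{align}
\end{theorem}

The Poincar\'e bundle gives an equivalence $D^b \coh A \simeq D^b \coh \Ah$ for every abelian variety $A$ \cite{Muk}. Hence Theorem~\ref{th:main} answers the question above in the negative in every non-trivial degree:

\begin{theorem} \label{th:derived}
\begin{enumerate}
\item For every $g \ge 5$ there is an abelian variety $A$ of dimension $g$ with the following properties. The integral Hodge conjecture in codimension two holds for $A$ and fails for $\Ah$. The conjecture for one-cycles fails for $A$ and holds for $\Ah$.
\item For every $n \ge 3$ there is an abelian variety $A$ of dimension $2n$ for which the integral Hodge conjecture in codimension $c$ behaves as follows.
\begin{align}
 \begin{array}{c|c|c}
  & 2 \le c \le n & n+1 \le c \le 2n-1 \\ \hline
  A & \text{holds} & \text{fails} \\
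  \Ah & \text{fails} & \text{holds}
 \end{array}
\end{align}
\end{enumerate}
In particular, the integral Hodge conjecture in codimension $c$ is not a derived invariant for any $c \ge 2$, and the conjecture for $m$-cycles is not a derived invariant for any $m \ge 1$.
\end{theorem}

Two questions are not decided here. One is the case of fourfolds. The other is whether the validity of the conjecture in all degrees at once is a derived invariant, since both members of each of our pairs violate it in some degree.

In Section~\ref{sc:derived} we also deduce that the unramified cohomology group $H^3_{\mathrm{nr}}(-,\bQ/\bZ)$ is not a derived invariant, and that the criterion of \cite{BdGF} does not extend to non-principal polarizations.

\section*{Notation and conventions}

Varieties are defined over $\mathbb{C}$. An integral cohomology class is \emph{algebraic} if it is a $\bZ$-linear combination of classes of subvarieties. \emph{Very general} means outside a countable union of proper Zariski closed subsets. We identify a polarization with its class in $H^2(-,\bZ)$. In the type of a polarization, exponents denote repetition. The cohomology of an abelian variety is torsion-free, so equalities between integral classes may be checked over $\bQ$.

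\section{Recollections on abelian varieties and Prym varieties} \label{sc:recap}

\subsection{Minimal classes}

Let $(A,\theta)$ be a polarized abelian variety of type $(d_1, \dots, d_g)$, where $d_i$ divides $d_{i+1}$. In a suitable basis of $H^1(A,\bZ)$ we have $\theta = \sum d_i \, x_i \wedge y_i$. Expanding the powers of this expression shows that the \emph{minimal class}
\begin{align} \label{eq:minimal}
 \gamma_c(\theta) := \frac{\theta^c}{c! \, d_1 \cdots d_c}
\end{align}
is a primitive element of $H^{2c}(A,\bZ)$.

\begin{theorem}[{\cite{EGFS}}] \label{th:EGFS}
On a very general principally polarized abelian fourfold $(A_0,\xi)$, every algebraic class in $H^6(A_0,\bZ)$ is an even multiple of $\xi^3/3!$.
\end{theorem}

Since $\xi \cdot (\xi^2/2!) = 3 \, (\xi^3/3!)$, it follows that
\begin{align} \label{eq:EGFS}
 \xi^j/j! \text{ is not algebraic on } A_0 \text{ for } j = 2, 3.
\end{align}

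\subsection{Prym varieties of ramified covers}

The facts in this subsection can be found in \cite{Mum} and \cite[Chapters 12 and 14]{BL}. Let $\pi \colon \Ct \to C$ be a cover of type $(a,b)$ with $g = a+b \ge 1$, and let $\iota$ be its involution. Write $(\Jt,\Tt)$ and $(J,\Theta)$ for the Jacobians of $\Ct$ and $C$. They have dimensions $a+2b$ and $b$.

Because $\pi$ is ramified, the norm map $\Nm \colon \Jt \to J$ has connected kernel. This kernel is the Prym variety $P$, and it is also the image of $1-\iota$. Let $i \colon P \to \Jt$ be the inclusion. The polarization $\theta := i^* \Tt$ has type $(1^a,2^b)$, so that
\begin{align} \label{eq:gammaP}
 \gamma_c(\theta) =
 \begin{cases}
  \theta^c / c! & c \le a, \\
  \theta^c / (2^{c-a} c!) & c \ge a.
 \end{cases}
\end{align}
The isogeny $\varphi \colon J \times P \to \Jt$ given by $(x,y) \mapsto \pi^* x + y$ satisfies
\begin{align} \label{eq:isogeny}
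 \varphi^* \Tt = 2 \Theta + \theta, \qquad \Nm \circ \varphi = 2 \, \mathrm{pr}_J.
\end{align}

The kernel of the isogeny $\lambda_\theta \colon P \to \Ph$ defined by $\theta$ is killed by $2$. We let $\thh$ be the polarization on $\Ph$ determined by
\begin{align} \label{eq:dualpol}
 \lambda_{\thh} \circ \lambda_\theta = 2.
\end{align}
It has type $(1^b,2^a)$. In particular,
\begin{align} \label{eq:gammaPh}
 \gamma_c(\thh) = \thh^c / c! \qquad \text{for } c \le b.
\end{align}

\subsection{The Prym map}

A cover of type $(a,b)$ is given by a curve $C$, a reduced divisor $B$ of degree $2a+2$, and a line bundle $\eta$ with $\eta^2 \simeq \cO_C(B)$. Let $\cR_{a,b}$ be the moduli stack of such covers.

This stack is irreducible. Indeed, for fixed $C$ the pairs $(B,\eta)$ form an open subset of the \'etale cover of the symmetric product $C^{(2a+2)}$ pulled back from the doubling map $\Pic^{a+1} C \to \Pic^{2a+2} C$. That cover is connected, because the Abel--Jacobi map is surjective on fundamental groups.

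The \emph{Prym map} sends a cover to the point $(P,\theta)$ of the moduli stack of polarized abelian varieties of type $(1^a,2^b)$. Its codifferential is the multiplication map
\begin{align} \label{eq:codiff}
 \Sym^2 H^0(\omega_C \otimes \eta) \to H^0(\omega_C^2(B)),
\end{align}
see \cite{LO}. The next lemma is known (see \cite{FNS}), and we include a short proof.

\begin{lemma} \label{lm:dominant}
The Prym map is dominant if $a+b = 2$ or $(a,b) = (0,4)$.
\end{lemma}

\begin{proof}
It is enough to find one cover for which \eqref{eq:codiff} is injective. If $a+b = 2$, then every non-zero element of the source is a product of two non-zero sections, so any cover will do.

Let $(a,b) = (0,4)$. Fix a non-hyperelliptic curve $C$ of genus $4$, and let $W_m \subset \Pic^m C$ be the locus of effective classes. Take $\eta \in \Pic^1 C$ and suppose that the four-dimensional space $H^0(\omega_C \otimes \eta)$ satisfies a quadratic relation. The relation has rank $3$ or $4$. It can therefore be written as $s_1 s_4 = s_2 s_3$, where $f = s_2/s_1$ and $f' = s_3/s_1$ are non-constant.

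Let $L$ and $L'$ be the line bundles of the polar divisors of $f$ and $f'$. The sections $s_1$, $s_1 f$, $s_1 f'$ and $s_1 f f'$ are regular, so $\omega_C \otimes \eta \otimes (L \otimes L')^{-1}$ is effective. Thus $\deg L + \deg L' \le 7$, and we may assume that $L$ is one of the at most two trigonal pencils of $C$. We have $h^0(\omega_C \otimes \eta \otimes L^{-1}) \ge h^0(L') \ge 2$. Riemann--Roch then gives $h^0(L \otimes \eta^{-1}) \ge 1$, that is, $\eta \in L - W_2$.

The locus $\Sigma = \{ \eta \in \Pic^1 C \mid \eta^2 \in W_2 \}$ is finite \'etale over the irreducible surface $W_2$, and it is invariant under translation by $J[2]$. If all of its irreducible components were of the form $L - W_2$, then a subgroup of index at most two in $J[2]$ would preserve $W_2$. It would also preserve $W_3 = W_2 + W_1$, which is impossible for a principal theta divisor. So $\Sigma$ has another component. A general point $\eta$ of that component lies on no $L - W_2$, and satisfies $\eta^2 \simeq \cO_C(B)$ with $B$ reduced. The map \eqref{eq:codiff} is injective for this cover.
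\end{proof}

\section{Gluing of double covers} \label{sc:gluing}

\subsection{Chains of covers} \label{sc:chains}

Let $\Ct_k \to C_k$ be covers of type $(a_k,b_k) \ne (0,0)$ for $1 \le k \le r$, with Prym varieties $(P_k,\theta_k)$. Each cover has at least two ramification points. We can therefore form a chain $\Ct_0$ by gluing a ramification point of $\Ct_k$ to a ramification point of $\Ct_{k+1}$ for each $k < r$, using no point twice. The result is a stable curve of compact type with an involution $\iota$, that is, an admissible double cover in the sense of \cite{HM}. Set $a = \sum a_k$ and $b = \sum b_k$.

\begin{lemma} \label{lm:gluing}
The pair $(\Ct_0,\iota)$ has a miniversal deformation over a smooth irreducible pointed variety $(S,0)$ with the following properties.
\begin{enumerate}
\item Near $0$, the base $S$ is analytically the product of the deformation spaces of the $r$ covers and of one smoothing parameter for each node.
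\item The smooth fibers are covers of type $(a,b)$, and the resulting map from a dense open subset of $S$ to $\cR_{a,b}$ is \'etale.
\item Their Prym varieties extend to a polarized abelian scheme over $S$. Its fiber at any chain is the product of the polarized Prym varieties of the components. In particular, the fiber at $0$ is $\prod_k (P_k,\theta_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The deformation space of the pair is the fixed locus of $\iota$ in the deformation space of the stable curve $\Ct_0$, and hence it is smooth. At a node, $\iota$ acts in suitable coordinates by $(x,y) \mapsto (-x,-y)$. It thus fixes the parameter $t$ of the smoothing $xy = t$. This gives (1), with $S$ a connected \'etale chart of the stack of stable curves with an involution. We shrink $S$ so that all fibers are of compact type.

The involution has no fixed point on $xy = t$ when $t \ne 0$. So a smooth fiber has
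\begin{align}
 \sum_k (2a_k + 2) - 2(r-1) = 2a+2
\end{align}
fixed points. Its genus is $\sum (a_k + 2b_k) = a+2b$, so its quotient has genus $b$. This proves (2).

The relative Jacobian is a principally polarized abelian scheme over $S$, and the image of $1-\iota$ is an abelian subscheme. The Jacobian of a chain is the polarized product of the Jacobians of its components, and $\iota$ acts on each factor separately. This proves (3).
\end{proof}

\subsection{Hodge classes}

\begin{proposition}[{cf.~\cite{BP}}] \label{pr:hodge}
For a very general cover of type $(a,b)$ with $a+b \ge 2$, and for every $c$, one has
\begin{align}
 \Hdg^{2c}(P,\bZ) = \bZ \, \gamma_c(\theta), \qquad \Hdg^{2c}(\Ph,\bZ) = \bZ \, \gamma_c(\thh).
\end{align}
\end{proposition}

\begin{proof}
Minimal classes are primitive, and $\Ph$ is isogenous to $P$. So it suffices to show that the rational Hodge classes on $P$ are multiples of powers of $\theta$. Since Hodge loci are algebraic \cite{CDK} and $\cR_{a,b}$ is irreducible, it suffices to do this for one cover.

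Apply Lemma~\ref{lm:gluing} to a chain made of $a$ covers of type $(1,0)$ and $b$ covers of type $(0,1)$. The fiber at $0$ is a product of $g$ elliptic curves. Over a small ball $U \subset S$ around $0$, we identify the first real homology of all fibers with one symplectic vector space
\begin{align}
 V = V_1 \oplus \dots \oplus V_g, \qquad \dim V_k = 2.
\end{align}
Let $I_s \in \fsp(V)$ be the complex structure of the fiber at $s \in U$. A rational class $z \in \bigwedge^{2c} V^*$ is a Hodge class at $s$ if and only if $I_s \cdot z = 0$ for the Lie algebra action. There are countably many rational classes. Hence there is a smooth cover in $U$ whose Hodge classes are Hodge classes at every point of $U$. Let $z$ be one of them, and let $\mathfrak{g} \subset \fsp(V)$ be its annihilator. Then $\mathfrak{g}$ is a Lie subalgebra containing all $I_s$.

Fix $k < g$. Smooth only the $k$-th node, and keep all components other than the $k$-th and the $(k+1)$-st constant. By Lemma~\ref{lm:dominant}, the resulting complex structures on $V_k \oplus V_{k+1}$ contain a non-empty open subset of the Siegel space, while those on the other $V_l$ do not move. The Siegel space is a connected real analytic adjoint orbit in $\fsp(V_k \oplus V_{k+1})$. So the differences $I_s - I_{s'}$ from this open subset have the same linear span as the differences from the whole orbit. That span is a non-zero ideal of a simple Lie algebra. Hence $\mathfrak{g} \supset \fsp(V_k \oplus V_{k+1})$.

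These subalgebras generate $\fsp(V)$, because they contain the root vectors of the simple roots and of their negatives. Therefore $z$ is invariant under $\fsp(V)$, and so it is a multiple of $\theta^c$.
\end{proof}

\section{Explicit algebraic cycles} \label{sc:cycles}

In this section $\pi \colon \Ct \to C$ is any cover of type $(a,b)$ with $b \ge 2$. Let $W_m \subset \Jt$ be the image of $\Ct^{(m)}$ under an Abel--Jacobi map. Poincar\'e's formula \cite[Chapter I, \S 5]{ACGH} states that
\begin{align} \label{eq:poincare}
 [W_{a+2b-c}] = \Tt^c / c!.
\end{align}

\subsection{Cycles on $P$}

\begin{lemma} \label{lm:restriction}
The class $\gamma_c(\theta)$ is algebraic for $c \le a$.
\end{lemma}

\begin{proof}
By \eqref{eq:gammaP}, it is the restriction of \eqref{eq:poincare} to $P$.
\end{proof}

For $c = a+1$ the restriction of \eqref{eq:poincare} is only $2\gamma_{a+1}(\theta)$. To obtain the minimal class, we use the special subvariety attached to the canonical system of $C$. The computation below follows the method of Beauville \cite{Bea}.

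\begin{proposition} \label{pr:special}
The class $\gamma_{a+1}(\theta)$ is algebraic.
\end{proposition}

\begin{proof}
Set $d = 2b-2$. Let $N \colon \Ct^{(d)} \to C^{(d)}$ be the finite flat morphism induced by $\pi$. Let $u \colon \Ct^{(d)} \to \Jt$ be the Abel--Jacobi map, normalized so that some divisor lying over a canonical divisor goes to $0$. The canonical system $|\omega_C| \subset C^{(d)}$ has dimension $b-1$, and $u$ maps its inverse image into $P$. Hence
\begin{align} \label{eq:z}
 u_* N^* [\, |\omega_C| \,] = i_* z
\end{align}
for an algebraic class $z \in H^{2a+2}(P,\bZ)$. We show that $z = \gamma_{a+1}(\theta)$.

Let $x$ and $\tilde{x}$ be the classes on $C^{(d)}$ and $\Ct^{(d)}$ of the loci of divisors containing a given point. Macdonald's formula \cite[Chapter VIII, Lemma 3.2]{ACGH} gives the class of a linear system of degree $d$ and dimension $r$ on $C$ as
\begin{align}
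 \sum_{k=0}^{d-r} \binom{d-b-r}{k} \, x^k \, \frac{\Theta^{d-r-k}}{(d-r-k)!},
\end{align}
where $\Theta$ is pulled back to $C^{(d)}$. For $r = b-1$ the binomial coefficient is $(-1)^k$. We have $N^* x = 2 \tilde{x}$ and $N^* \Theta = u^* \Nm^* \Theta$. Moreover, \eqref{eq:poincare} gives
\begin{align}
 u_* \tilde{x}^k = [W_{d-k}] = \frac{\Tt^{a+2+k}}{(a+2+k)!}.
\end{align}

Identify $H^*(\Jt,\bQ)$ with $H^*(J,\bQ) \otimes H^*(P,\bQ)$ by $\varphi^*$, and put $\alpha = 2\Theta \in H^2(J,\bQ)$. By \eqref{eq:isogeny} we have $\Tt = \alpha + \theta$ and $\Nm^* \Theta = 2\alpha$. The projection formula turns \eqref{eq:z} into
\begin{align} \label{eq:pushforward1}
 i_* z = 2^{b-1} \sum_{k=0}^{b-1} (-1)^k \, \frac{(\alpha+\theta)^{a+2+k}}{(a+2+k)!} \cdot \frac{\alpha^{b-1-k}}{(b-1-k)!}.
\end{align}
On the other hand, $P$ is a fiber of the smooth morphism $\Nm$, so its class is $\Nm^*(\Theta^b/b!)$. The projection formula for $i$ gives
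\begin{align} \label{eq:pushforward2}
 i_* z = 2^b \, \frac{\alpha^b}{b!} \otimes z.
\end{align}
The component of \eqref{eq:pushforward1} in $H^{2b}(J,\bQ) \otimes H^{2a+2}(P,\bQ)$ is
\begin{align}
 2^{b-1} \left( \sum_{k=0}^{b-1} (-1)^k \binom{b}{k+1} \right) \frac{\alpha^b}{b!} \otimes \frac{\theta^{a+1}}{(a+1)!},
\end{align}
and the sum in parentheses equals $1$. Comparing with \eqref{eq:pushforward2}, we find
\begin{align}
 z = \frac{\theta^{a+1}}{2 \, (a+1)!} = \gamma_{a+1}(\theta).
\end{align}
\end{proof}

\subsection{Cycles on $\Ph$}

Identify $\Jt$ with its dual by $\Tt$, and let $q \colon \Jt \to \Ph$ be the dual of $i$.

\begin{proposition} \label{pr:dualcycles}
For $m \le a$, the class $q_* [W_m]$ is a primitive element of $H_{2m}(\Ph,\bZ)$. Consequently, for a very general cover, $\gamma_c(\thh)$ is algebraic for all $c \ge b$.
\end{proposition}

\begin{proof}
The homology of an abelian variety, with the Pontryagin product $\star$, is the exterior algebra on $H_1$. Duality thus gives ring isomorphisms
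\begin{align}
 H_*(\Jt,\bZ) \simeq H^*(\Jt,\bZ), \qquad H_*(\Ph,\bZ) \simeq H^*(P,\bZ),
\end{align}
which preserve degrees and under which $q_*$ becomes $i^*$.

The class $[W_1] \in \bigwedge^2 H_1(\Jt,\bZ)$ is $\sum \mu_k \wedge \nu_k$ for a symplectic basis $(\mu_k,\nu_k)$ of $H_1(\Ct,\bZ)$. It therefore corresponds to $\pm \Tt$. The sum map $\Ct^m \to W_m$ has degree $m!$, so $[W_m] = [W_1]^{\star m}/m!$. Hence $q_* [W_m]$ corresponds to $\pm \theta^m/m!$. By \eqref{eq:gammaP} this class is primitive for $m \le a$.

For a very general cover, Proposition~\ref{pr:hodge} now shows that the Poincar\'e dual of $q_* [W_m]$ is $\pm \gamma_{g-m}(\thh)$. Finally, $m \le a$ is equivalent to $g-m \ge b$.
\end{proof}

\section{Non-algebraic minimal classes} \label{sc:nonalg}

\subsection{Specialization and products}

The first lemma is standard.

\begin{lemma} \label{lm:specialization}
Let $f \colon \mathcal{X} \to S$ be a smooth projective morphism to an irreducible variety, and let $\gamma$ be a global section of $R^{2c} f_* \bZ$. If $\gamma_0$ is not algebraic for some $0 \in S$, then $\gamma_s$ is not algebraic for very general $s \in S$.
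\end{lemma}

\begin{proof}
Pairs $(Z_+,Z_-)$ of effective cycles of codimension $c$ in the fibers are parametrized by countably many connected varieties, each proper over $S$. On each of them, the equality $[Z_+] - [Z_-] = \gamma$ holds either everywhere or nowhere. So the locus where $\gamma_s$ is algebraic is a countable union of closed subsets of $S$. None of them contains $0$.
\end{proof}

\begin{lemma} \label{lm:product}
Let $(A_0,\xi)$ be a polarized abelian variety, let $E_1, \dots, E_l$ be elliptic curves, and let $e_k$ be the class of a point on $E_k$. On $Y = A_0 \times \prod_k E_k$, consider the class
\begin{align}
 \zeta = m_0 \, \xi + \sum_{k=1}^l m_k e_k, \qquad m_0, \dots, m_l \in \bZ.
\end{align}
Suppose that $\zeta^c / (M c!)$ is an algebraic class, for some integer $M > 0$. Then for every $I \subset \{1, \dots, l\}$ with $j := c - |I| \ge 0$, the class
\begin{align} \label{eq:extract}
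 \frac{m_0^j \prod_{k \in I} m_k}{M} \cdot \frac{\xi^j}{j!}
\end{align}
is algebraic on $A_0$.
\end{lemma}

\begin{proof}
Restrict to the abelian subvariety $A_0 \times \prod_{k \in I} E_k$, and then push forward to $A_0$. Both operations preserve algebraic classes. Since $e_k^2 = 0$, their composition takes $\zeta^c/c!$ to the coefficient of the monomial $\prod_{k \in I} e_k$. This coefficient is $\prod_{k \in I} m_k \cdot (m_0 \xi)^j / j!$.
\end{proof}

\subsection{The two ranges}

\begin{proposition} \label{pr:nonalg}
For a very general cover of type $(a,b)$ with $b \ge 4$, the following hold.
\begin{enumerate}
\item The class $\gamma_c(\theta)$ is not algebraic for $a+2 \le c \le a+b-1$.
\item The class $\gamma_c(\thh)$ is not algebraic for $2 \le c \le b-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:dominant}, there is a cover of type $(0,4)$ whose Prym variety is $(A_0,2\xi)$, where $(A_0,\xi)$ is a principally polarized fourfold satisfying \eqref{eq:EGFS}. Form a chain from this cover, $b-4$ covers of type $(0,1)$, and $a$ covers of type $(1,0)$. Lemma~\ref{lm:gluing} gives a polarized abelian scheme over $S$, and we also consider its dual, polarized as in \eqref{eq:dualpol}.

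The fiber at $0$ of the first family is
\begin{align}
 Y = A_0 \times E_1 \times \dots \times E_{b-4} \times F_1 \times \dots \times F_a,
\end{align}
where the $E_k$ and the $F_k$ are elliptic curves, with point classes $e_k$ and $f_k$. We identify $Y$ with its dual by the product of the principal polarizations. The two polarizations at $0$ are then
\begin{align}
 \theta &= 2\xi + 2 \sum e_k + \sum f_k, \\
 \thh &= \xi + \sum e_k + 2 \sum f_k.
\end{align}
The minimal classes are global sections over $S$. By Lemma~\ref{lm:specialization}, Lemma~\ref{lm:gluing}(2) and the irreducibility of $\cR_{a,b}$, it suffices to prove that they are not algebraic on $Y$.

Let $t$ be an integer with $2 \le t \le b-1$. Put $j = 2$ if $t \le b-2$, and $j = 3$ if $t = b-1$. In both cases $0 \le t-j \le b-4$.

For (1), let $c = a+t$. By \eqref{eq:gammaP} we have $\gamma_c(\theta) = \theta^c/(2^t c!)$. Suppose that this class is algebraic on $Y$. Apply Lemma~\ref{lm:product} with $I$ consisting of all the $F_k$ and $t-j$ of the $E_k$. It shows that
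\begin{align}
 \frac{2^j \cdot 2^{t-j}}{2^t} \cdot \frac{\xi^j}{j!} = \frac{\xi^j}{j!}
\end{align}
is algebraic on $A_0$, which contradicts \eqref{eq:EGFS}.

For (2), let $c = t$. By \eqref{eq:gammaPh} we have $\gamma_c(\thh) = \thh^c/c!$. Suppose that this class is algebraic on $Y$. Apply Lemma~\ref{lm:product} with $I$ consisting of $t-j$ of the $E_k$ and none of the $F_k$. Again $\xi^j/j!$ is algebraic on $A_0$, which contradicts \eqref{eq:EGFS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:hodge}, each of the groups $Z^{2c}(P)$ and $Z^{2c}(\Ph)$ vanishes if and only if the corresponding minimal class is algebraic. The minimal classes are algebraic for $c = 0$, $1$ and $g$.

On $P$, the minimal class is algebraic for $c \le a+1$ by Lemma~\ref{lm:restriction} and Proposition~\ref{pr:special}. On $\Ph$, it is algebraic for $c \ge b$ by Proposition~\ref{pr:dualcycles}. Proposition~\ref{pr:nonalg} shows that it is not algebraic in any of the remaining cases.
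\end{proof}

\section{Consequences for derived equivalences} \label{sc:derived}

\subsection{Dual abelian varieties}

\begin{proof}[Proof of Theorem~\ref{th:derived}]
We take $A = P$ in Theorem~\ref{th:main}.

For (1), choose $(a,b) = (g-4,4)$. The conjecture fails on $A$ exactly for $c \in \{g-2, g-1\}$, and on $\Ah$ exactly for $c \in \{2,3\}$. Since $g \ge 5$, the first set does not contain $2$ and the second does not contain $g-1$.

For (2), choose $(a,b) = (n-1,n+1)$. The two ranges become $n+1 \le c \le 2n-1$ and $2 \le c \le n$.

The last assertion follows from (2) by taking $n$ large.
\end{proof}

\begin{corollary}
In every dimension $g \ge 5$ there are derived equivalent smooth projective varieties whose groups $H^3_{\mathrm{nr}}(-,\bQ/\bZ)$ are not isomorphic.
\end{corollary}

\begin{proof}
For every smooth projective variety $X$, Colliot-Th\'el\`ene and Voisin \cite[Th\'eor\`eme 3.7]{CTV} give an exact sequence
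\begin{align}
 0 \to H^3_{\mathrm{nr}}(X,\bZ) \otimes \bQ/\bZ \to H^3_{\mathrm{nr}}(X,\bQ/\bZ) \to Z^4(X)_{\mathrm{tors}} \to 0.
\end{align}
Take $(a,b) = (g-4,4)$. Then $Z^4(P) = 0$, so $H^3_{\mathrm{nr}}(P,\bQ/\bZ)$ is divisible. The group $Z^4(\Ph)$ has order two, since it is non-zero and generated by $\thh^2/2$. So $H^3_{\mathrm{nr}}(\Ph,\bQ/\bZ)$ is not divisible.
\end{proof}

For any abelian variety $A$, the Chern character of the Poincar\'e bundle is algebraic if and only if $A \times \Ah$ satisfies the integral Hodge conjecture for one-cycles \cite[Theorem 1.1]{BdGF}. By the same theorem, this is also equivalent to the conjecture for one-cycles on $A$ when $A$ is principally polarized. The last hypothesis cannot be dropped:

\begin{corollary}
In every dimension $g \ge 5$ there is an abelian variety $A$ which satisfies the integral Hodge conjecture for one-cycles, while $A \times \Ah$ does not.
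\end{corollary}

\begin{proof}
Take $A = \Ph$ with $(a,b) = (g-4,4)$, so that $\Ah = P$. Push $\gamma_{g-1}(\theta)$ forward along the inclusion of $\{0\} \times P$ into $A \times P$. The result is an integral Hodge class whose projection to $P$ is $\gamma_{g-1}(\theta)$. By Theorem~\ref{th:main} it is not algebraic.
\end{proof}

\subsection{Comparison with threefolds} \label{sc:threefolds}

We close by recording why there are no such examples in dimension three. The argument is the comparison with the categorical obstruction group introduced by Perry \cite{Per}.

\begin{proposition}
If $X$ and $X'$ are derived equivalent smooth projective threefolds, then $Z^4(X) \simeq Z^4(X')$.
\end{proposition}

\begin{proof}
Let $H \subset K^0_{\mathrm{top}}(X)$ be the subgroup of classes whose Chern character is a sum of Hodge classes, and let $G \subset H$ be the image of $K_0(X)$. A Fourier--Mukai equivalence induces an isomorphism of topological K-groups preserving both subgroups \cite{Per}. It therefore suffices to show that $H/G \simeq Z^4(X)$.

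Let $F \subset K^0_{\mathrm{top}}(X)$ be the subgroup of classes with trivial rank and trivial first Chern class. The Lefschetz theorem on $(1,1)$-classes gives $H = G + (H \cap F)$. In the Atiyah--Hirzebruch spectral sequence of a threefold, no non-zero differential enters or leaves $H^4(X,\bZ)$. So $H^4(X,\bZ)$ is the quotient of $F$ by the class of a point, and $H \cap F$ is the inverse image of $\Hdg^4(X,\bZ)$.

Line bundles in $\Pic^0 X$ are topologically trivial. Hence every element of $G \cap F$ comes from a class in $K_0(X)$ with trivial rank and trivial determinant. Such classes form the subgroup generated by the structure sheaves of curves and points. So $G \cap F$ is the inverse image of the group of algebraic classes, and
\begin{align}
 H/G \simeq (H \cap F)/(G \cap F) \simeq Z^4(X).
\end{align}
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[Add]{Add} N.~Addington, \emph{The Brauer group is not a derived invariant}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

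\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem[AH]{AH} M.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962).

\bibitem[Bea]{Bea} A.~Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. 45 (1982).

\bibitem[BdGF]{BdGF} T.~Beckmann and O.~de Gaay Fortman, \emph{Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties}, Compos. Math. 159 (2023).

\bibitem[BL]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem[BP]{BP} I.~Biswas and K.~Paranjape, \emph{The Hodge conjecture for general Prym varieties}, J. Algebraic Geom. 11 (2002).

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).

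\bibitem[CTV]{CTV} J.-L.~Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem[EGFS]{EGFS} P.~Engel, O.~de Gaay Fortman and S.~Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[FNS]{FNS} P.~Frediani, J.~C.~Naranjo and I.~Spelta, \emph{The fibers of the ramified Prym map}, Commun. Contemp. Math. 24 (2022).

\bibitem[HM]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[LO]{LO} H.~Lange and A.~Ortega, \emph{Prym varieties of cyclic coverings}, Geom. Dedicata 150 (2011).

\bibitem[LZZ]{LZZ} X.~Lin, N.~Zhang and S.~Zhang, \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[Muk]{Muk} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

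\bibitem[Mum]{Mum} D.~Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974.

\bibitem[Per]{Per} A.~Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. 158 (2022).

\end{thebibliography}

\end{document}
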